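\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cb}{\mathrm{cb}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Almost no-signalling quantum correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a bipartite quantum channel which almost satisfies the two
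no-signalling conditions need not be close to any channel which satisfies them
exactly. There exist measurements which do not signal in one direction, signal
with arbitrarily small probability in the other, and are almost perfectly
distinguishable from every no-signalling channel. For inputs of dimension $k$ we
determine, up to absolute constants, the largest distance $\delta$ from the
no-signalling channels which is compatible with signalling of size $\eta$: the
ratio $\delta/(2-\delta)$ is of order $\eta k^2$. If each of the four systems is
declared either classical or quantum, a dimension-free estimate holds precisely
when both inputs are classical. We also show that the obstruction persists, at
an exponential rate, for tensor powers.
\end{abstract}

\section{Introduction}\label{s_intro}

A family $p(a,b|x,y)$ of probability distributions on pairs of outputs $(a,b)$,
indexed by pairs of inputs $(x,y)$, is called a no-signalling correlation if the
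distribution of $a$ does not depend on $y$ and the distribution of $b$ does not
depend on $x$. Such families describe the devices, shared by two parties, which
cannot be used for communication, and have been studied extensively since the
work of Popescu and Rohrlich \cite{pr}. In applications, for instance to
delegated computation \cite{krr}, the defining conditions often hold only
approximately. It is therefore important that, for two parties, they are stable:
a family which satisfies them up to an error $\eps$ lies within $O(\eps)$ of a
no-signalling correlation, however many inputs and outputs there are. Statements
of this kind enter Holenstein's parallel repetition theorem \cite{holenstein}
and Ito's polynomial space algorithm for two no-signalling provers \cite{ito};
see also \cite{lw}.

The corresponding devices with quantum inputs and outputs were investigated by
Beckman, Gottesman, Nielsen and Preskill \cite{bgnp} under the name of causal
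operations; see also \cite{esw,phhh}. They serve as a resource in channel coding
\cite{dw,lm} and as strategies for quantum non-local games \cite{tt}. In the
Heisenberg picture, a bipartite channel is a unital completely positive map
$$\varphi:\A_1\otimes\A_2\to\B_1\otimes\B_2,$$
where the finite dimensional C*-algebras $\A_i$ and $\B_i$ describe the output
and the input of the $i$th party. It is no-signalling if
$\varphi(\A_i)\subseteq\B_i$ for $i=1,2$. Let $\sig(\varphi)$ be the smallest
number such that each restriction $\varphi|_{\A_i}$ is within $\sig(\varphi)$ of
a unital completely positive map into $\B_i$, and let $\dist(\varphi)$ be the
distance from $\varphi$ to the no-signalling maps. Both are measured in the
completely bounded norm, which corresponds to the diamond norm in the
Schr\"odinger picture. The stability problem asks whether
\begin{equation}\label{problem}
\dist(\varphi)\le f(\sig(\varphi))
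\end{equation}
for a function $f$, independent of the four algebras, with $f(t)\to0$ as
$t\to0$.

Besides the classical case, two known results point to a positive answer. If
only one of the two conditions is imposed, then the continuity theorem for
Stinespring's dilation, due to Kretschmann, Schlingemann and Werner \cite{ksw},
gives such an estimate with $f(t)=2\sqrt t$. For *-isomorphisms, dimension-free
perturbation results come from Christensen's theory of near inclusions
\cite{christensen}; Ranard, Walter and Witteveen \cite{rww} used them to
approximate almost local dynamics of spin chains by strictly local ones. For a
general channel, however, correcting one marginal disturbs the other, because
both involve the whole input. A similar difficulty with overlapping marginals is
familiar from multiparty typicality and simultaneous smoothing \cite{dutil,df}.
We are not aware of an earlier answer to (\ref{problem}) for general channels.
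In this paper we show that the answer is negative and find the optimal
dependence on the input dimension.

In Section \ref{s_upper} we prove the estimates which do hold. Adding noise
gives a bound which is linear in $\sig(\varphi)$ and depends on the dimensions
(Theorem \ref{th_upper}). Stability also holds if any one of the four algebras
has bounded dimension, and if both input algebras are commutative.

In Section \ref{s_main} we construct, for arbitrarily small $\eps$, a channel
$\varphi$ with classical outputs and two inputs of dimension $k$, such that
$\sig(\varphi)\le2\eps$ and
$$\|\varphi-\psi\|_{\cb}\ge2-\frac{801k^{-2}+4\sig(\psi)}{\eps}$$
for every channel $\psi$ (Theorem \ref{th_main}). Note that $2$ is the largest
possible distance between two channels. Thus, for large $k$, one cannot even
reduce the signalling of $\varphi$ by a large constant factor without changing
it almost completely. The channel measures its input and, on obtaining a vector
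$v$, gives the parties the descriptions of two nearby vectors whose span
contains $v$. Each of the two is almost independent of the input. Exact
no-signalling forces the effects of a measurement to be small on both vectors,
and positivity then forces them to be small on $v$. One of the inputs can be
made classical, which shows that commutativity of both input algebras is the
exact condition for (\ref{problem}) (Corollary \ref{c_types}).

In Section \ref{s_sharp} we prove that the estimate obtained by adding noise has
the correct order for all input dimensions and all sizes of signalling (Theorem
\ref{th_sharp}). We also show that a bound in terms of the output dimension
alone must grow polynomially; here we do not determine the exponent. Section
\ref{s_powers} concerns tensor powers. We find channels whose two marginals can
be corrected separately at an arbitrarily small exponential rate, while a joint
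correction requires an arbitrarily large one.

\section{Preliminaries}\label{s_prel}

We fix the notation and state the results from the literature on which we rely.
We refer to \cite{paulsen} for completely positive and completely bounded maps.

The C*-algebras $\A,\B,\C$, with or without indices, are finite dimensional.
Each is realised as a block diagonal subalgebra $\oplus_jM_{n_j}$ of some $M_n$.
It is thus invariant under the transposition $a\mapsto a^{\rm t}$, and inherits
the usual trace $\Tr$ and the normalised trace $\tr$. We write $\dim\A$ for the
linear dimension, so that $\dim M_k=k^2$. Unital completely positive maps are
called u.c.p. For linear maps, $\varphi\le\psi$ means that $\psi-\varphi$ is
completely positive.

Averaging over the $n^2$ Weyl unitaries, one of which is the identity, shows
that $\id\le n^2\tr(\cdot)1$ on $M_n$. Consequently, if $\C=\oplus_jM_{n_j}$,
then the state $\tau_{\C}((c_j)_j)=(\dim\C)^{-1}\sum_jn_j^2\tr(c_j)$ satisfies
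\begin{equation}\label{index}
\id_{\C}\le(\dim\C)\,\tau_{\C}(\cdot)1 .
\end{equation}

From now on, $\A=\A_1\otimes\A_2$ and $\B=\B_1\otimes\B_2$, and the factors are
identified with unital subalgebras of the tensor products. We let
$E_1=\id\otimes\tr$ and $E_2=\tr\otimes\id$ be the trace preserving conditional
expectations from $\B$ onto $\B_1$ and $\B_2$.

\begin{definition}
A \emph{correlation} is a u.c.p.\ map $\varphi:\A\to\B$. Its \emph{marginals}
are the restrictions $\varphi_i=\varphi|_{\A_i}$, $i=1,2$. A map
$\chi:\A_i\to\B$ is \emph{local} if it is u.c.p.\ and takes values in $\B_i$. A
correlation is \emph{no-signalling} if both of its marginals are local. We set
$$\sig(\varphi)=\max_{i=1,2}\ \min_{\chi\text{ local}}\|\varphi_i-\chi\|_{\cb},
\qquad
\dist(\varphi)=\min_{\psi\text{ no-signalling}}\|\varphi-\psi\|_{\cb}.$$
\end{definition}

Clearly, $\sig(\varphi)\le\dist(\varphi)\le2$. Classical systems correspond to
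commutative algebras. Any of the four algebras may be replaced by the ambient
full matrix algebra, by composing with the inclusion or with the block diagonal
conditional expectation. This changes neither $\sig(\varphi)$ nor
$\dist(\varphi)$, since these compositions are contractive and preserve
locality.

We will use the following two theorems.

\begin{itemize}
\item[(A)] (Wittstock \cite{wittstock}; see also \cite[Chapter 8]{paulsen}.) If
$u:\C\to\B$ is a linear map with $u(c^*)=u(c)^*$ for all $c$, then there is a
completely positive map $\gamma:\C\to\B$ such that $\pm u\le\gamma$ and
$\|\gamma(1)\|\le\|u\|_{\cb}$.
\item[(B)] (Kretschmann, Schlingemann and Werner \cite{ksw}.) If
$u_1,u_2:\C\to B(H)$ are u.c.p., then there exist a unital representation
$\sigma$ of $\C$ on a Hilbert space $K$ and isometries $V_1,V_2:H\to K$ such
that $u_j=V_j^*\sigma(\cdot)V_j$ and $\|V_1-V_2\|^2\le\|u_1-u_2\|_{\cb}$.
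\end{itemize}

Lower bounds for distances will be obtained from Choi states. Suppose that
$\B\subseteq M_n$ and let $\xi=n^{-1/2}\sum_je_j\otimes e_j$. For a linear map
$\psi:\C\to\B$, set
$$\omega_\psi(T)=\langle(\psi\otimes\id)(T^{\rm t})\xi,\xi\rangle,\qquad
T\in\C\otimes\B .$$
Thus $\omega_\psi(c\otimes b)=\tr(\psi(c^{\rm t})b)$. The functional
$\omega_\psi$ is positive if $\psi$ is completely positive, and is a state if
$\psi$ is u.c.p. If $\varphi$ and $\psi$ are u.c.p.\ and $0\le T\le1$, then
evaluating $\omega_{\varphi-\psi}$ at the contraction $2T-1$ gives
\begin{equation}\label{choi}
|\omega_\varphi(T)-\omega_\psi(T)|\le\tfrac12\|\varphi-\psi\|_{\cb}.
\end{equation}
If $\psi$ is a correlation, then $\omega_\psi$ restricts to $\omega_{\psi_i}$ on
$\A_i\otimes\B$. Finally, if $\chi:\A_i\to\B_i$ is local, then
\begin{equation}\label{local}
\omega_\chi(T)=\omega_\chi((\id\otimes E_i)(T)),\qquad T\in\A_i\otimes\B,
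\end{equation}
because $\tr(b'b)=\tr(b'E_i(b))$ whenever $b'\in\B_i$.

\section{Correcting the marginals}\label{s_upper}

This section contains our upper estimates for $\dist(\varphi)$. Set
$$N_1=\min\{\dim\A_1,\dim\B_2\},\qquad N_2=\min\{\dim\A_2,\dim\B_1\}.$$

\begin{lemma}\label{l_localise}
Let $\gamma:\A_i\to\B$ be completely positive, with $\|\gamma(1)\|\le\eps$. Then
$\gamma\le N_i\eps\chi$ for some local map $\chi$.
\end{lemma}

\begin{proof}
Assume that $i=1$ and $\eps>0$. If $N_1=\dim\A_1$, then (\ref{index}) gives
$$\gamma\le N_1\tau_{\A_1}(\cdot)\gamma(1)\le N_1\eps\,\tau_{\A_1}(\cdot)1.$$
If $N_1=\dim\B_2$, then (\ref{index}) gives $\gamma\le\gamma'$, where
$\gamma'=N_1(\id\otimes\tau_{\B_2})\circ\gamma$. This map takes values in $\B_1$
and $\gamma'(1)\le N_1\eps1$. We may therefore define $\chi$ by
$N_1\eps\chi=\gamma'+\tau_{\A_1}(\cdot)(N_1\eps1-\gamma'(1))$.
\end{proof}

The next lemma is a non-commutative variant of the completion of subnormalised
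strategies used in \cite{ito,lw}.

\begin{lemma}\label{l_complete}
Let $\varphi$ be a correlation with $\varphi_i\le(1+\lambda_i)\chi_i$, where
$\chi_i$ is local and $\lambda_i\ge0$, $i=1,2$. Set
$\lambda=\lambda_1+\lambda_2$. Then $\varphi\le(1+\lambda)\psi$ for some
no-signalling correlation $\psi$, and
$\dist(\varphi)\le2\lambda/(1+\lambda)$.
\end{lemma}

\begin{proof}
The map $r_i=(1+\lambda_i)\chi_i-\varphi_i$ is completely positive and
$r_i(1)=\lambda_i1$. Define a completely positive map $r:\A\to\B$ by
$$r(a_1\otimes a_2)=\tau_{\A_2}(a_2)r_1(a_1)+\tau_{\A_1}(a_1)r_2(a_2).$$
Since $r(1)=\lambda1$, the map $\psi=(\varphi+r)/(1+\lambda)$ is a correlation.
Moreover,
$$(1+\lambda)\psi_1=(1+\lambda_1)\chi_1+\lambda_2\tau_{\A_1}(\cdot)1,$$
so $\psi_1$ is local; the same argument applies to $\psi_2$. The estimate
follows from the identity $\varphi-\psi=(\lambda\varphi-r)/(1+\lambda)$.
\end{proof}

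\begin{theorem}\label{th_upper}
Let $\varphi$ be a correlation and $\lambda=(N_1+N_2)\sig(\varphi)$. Then
$\dist(\varphi)\le2\lambda/(1+\lambda)$.
\end{theorem}

\begin{proof}
Let $\eps=\sig(\varphi)$ and choose local maps $\chi_i$ with
$\|\varphi_i-\chi_i\|_{\cb}\le\eps$. By (A) and Lemma \ref{l_localise},
$\varphi_i-\chi_i$ is dominated by $N_i\eps$ times a local map. As the local
maps form a convex set, there is a local map $\chi_i'$ such that
\begin{equation}\label{dominate}
\varphi_i\le(1+N_i\eps)\chi_i'.
\end{equation}
Now apply Lemma \ref{l_complete}.
\end{proof}

At the price of a square root, it suffices to control one of the four algebras.

\begin{proposition}\label{p_one}
Let $\varphi$ be a correlation and $N=\min\{N_1,N_2\}$. Then
$\dist(\varphi)\le12\sqrt{N\sig(\varphi)}$.
\end{proposition}

\begin{proof}
Let $\eps=\sig(\varphi)$ and $t=\sqrt{N\eps}$. We may assume that $N=N_1$ and
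$0<t\le1$. Write $\B\subseteq B(H)$, and let $E$ be a conditional expectation
from $B(H)$ onto $\B$. Choose a local map $\chi_2$ with
$\|\varphi_2-\chi_2\|_{\cb}\le\eps$. By (B), we have
$\varphi_2=V_0^*\sigma(\cdot)V_0$ and $\chi_2=W_0^*\sigma(\cdot)W_0$, where
$\|V_0-W_0\|\le\sqrt\eps$.

Let $\varphi=V^*\pi(\cdot)V$ be a Stinespring representation on a space $K$. The
span $K_0$ of $\sigma(\A_2)V_0H$ reduces $\sigma$, and
$\sigma(a)V_0h\mapsto\pi(1\otimes a)Vh$ defines an isometry $U:K_0\to K$. Fix a
unital representation $\pi_1$ of $\A_1$ on a space $L$ and a unit vector
$e\in L$. Extend $U$ to an isometry into $K\oplus(L\otimes K_0^\perp)$ by
letting $Uh=e\otimes h$ for $h\in K_0^\perp$, and set
$\tilde\pi=\pi\oplus(\pi_1\otimes\sigma|_{K_0^\perp})$. Then
$U\sigma(a)=\tilde\pi(1\otimes a)U$ and $UV_0=V$. Put $W=UW_0$, $Z=W-V$ and
$$\varphi'=E(W^*\tilde\pi(\cdot)W),\qquad\gamma=E(Z^*\tilde\pi(\cdot)Z).$$
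Then $\varphi'$ is a correlation, $\varphi_2'=\chi_2$, $\|\gamma(1)\|\le\eps$ and
$\|\varphi-\varphi'\|_{\cb}\le2\sqrt\eps\le2t$.

With $S=t^{1/2}V-t^{-1/2}Z$, we have
$$(1+t)\varphi+(1+t^{-1})\gamma-\varphi'=E(S^*\tilde\pi(\cdot)S)\ge0.$$
Restrict this inequality to $\A_1$, and apply (\ref{dominate}) to $\varphi_1$
and Lemma \ref{l_localise} to $\gamma|_{\A_1}$. We find that $\varphi_1'$ is
dominated by a local map multiplied by
$$(1+t)(1+t^2)+(1+t^{-1})t^2\le1+5t .$$
By Lemma \ref{l_complete}, $\dist(\varphi')\le10t$, and so
$\dist(\varphi)\le12t$.
\end{proof}

When both inputs are classical, the two marginals can be corrected by commuting
operators and no dimension enters. The operators $K_i$ below, and the estimate
for them, come from Datta and Renner \cite{dr}; compare also the two-party case
in \cite{df}.

\begin{proposition}\label{p_classical}
If $\B_1$ and $\B_2$ are commutative, then
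$\dist(\varphi)\le8\sqrt{\sig(\varphi)}$ for every correlation $\varphi$.
\end{proposition}

\begin{proof}
Let $\eps=\sig(\varphi)$, $\B_1=\ell^\infty(X)$ and $\B_2=\ell^\infty(Y)$. Then
$\varphi$ is given by density matrices $\rho_{x,y}\in\A$, and there are density
matrices $\sigma_{1,x}\in\A_1$ and $\sigma_{2,y}\in\A_2$ within $\eps$, in trace
norm, of the two partial traces of $\rho_{x,y}$. Fix $x,y$ and omit them from
the notation. It suffices to find a density matrix within $8\sqrt\eps$ of $\rho$
whose partial traces are $\sigma_1$ and $\sigma_2$.

Let $\rho_i\in\A_i$ be the partial traces of $\rho$ and
$\Delta_i=(\rho_i-\sigma_i)_+$. Thus $\rho_i\le\sigma_i+\Delta_i$ and
$\Tr\Delta_i\le\eps/2$. Set $K_i=\sigma_i^{1/2}(\sigma_i+\Delta_i)^{-1/2}$, the
inverse being taken on the support. Then $K_i$ is a contraction,
$K_i\rho_iK_i^*\le\sigma_i$, and
\begin{align*}
\Tr((1-\re K_i)\rho_i)&\le\Tr((1-\re K_i)(\sigma_i+\Delta_i))\\
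&=1+\Tr\Delta_i-\Tr(\sigma_i^{1/2}(\sigma_i+\Delta_i)^{1/2})\le\eps/2 .
\end{align*}
Hence $\|(1-K_i)\rho^{1/2}\|_2\le\sqrt\eps$ in the Hilbert--Schmidt norm. With
$K=K_1\otimes K_2$ and $\rho'=K\rho K^*$, we obtain
$\|(1-K)\rho^{1/2}\|_2\le2\sqrt\eps$ and $\|\rho-\rho'\|_1\le4\sqrt\eps$. The
partial traces of $\rho'$ satisfy $\rho_i'\le K_i\rho_iK_i^*\le\sigma_i$, and
$t=1-\Tr\rho'\le4\sqrt\eps$. If $t=0$, then $\rho'$ has the required properties.
Otherwise, take
$\rho'+t^{-1}(\sigma_1-\rho_1')\otimes(\sigma_2-\rho_2')$.
\end{proof}

\section{Almost no-signalling measurements}\label{s_main}

We now disprove (\ref{problem}). For an integer $q\ge3$, set
\begin{equation}\label{parameters}
\theta=2\pi/q,\qquad\zeta=e^{i\theta},\qquad\eps=\sin^2\theta .
\end{equation}
If $R_1$ and $R_2$ are operators between two Hilbert spaces and
$R=(R_2-\cos\theta\,R_1)/\sin\theta$, then
\begin{equation}\label{angle}
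R^*R\le\frac2\eps(R_1^*R_1+R_2^*R_2),
\end{equation}
since $\eps\|Rh\|^2\le2\|R_1h\|^2+2\|R_2h\|^2$ for every vector $h$. This
inequality will be used through the following criterion.

\begin{lemma}\label{l_test}
Let $P\in\A\otimes\B$ and $Q_i\in\A_i\otimes\B$, $i=1,2$, be positive
contractions such that
$$P\le\frac2\eps(Q_1+Q_2)\quad\text{and}\quad(\id\otimes E_i)(Q_i)\le c1,\quad
i=1,2.$$
Then, for all correlations $\varphi,\psi:\A\to\B$,
$$\|\varphi-\psi\|_{\cb}\ge2\omega_\varphi(P)-\frac{8c+4\sig(\psi)}{\eps}.$$
\end{lemma}

\begin{proof}
Choose local maps $\chi_i$ with $\|\psi_i-\chi_i\|_{\cb}\le\sig(\psi)$. By
(\ref{local}), $\omega_{\chi_i}(Q_i)\le c$, and so
$\omega_\psi(Q_i)\le c+\sig(\psi)/2$ by (\ref{choi}). It follows that
$\omega_\psi(P)\le(4c+2\sig(\psi))/\eps$. Apply (\ref{choi}) once more, with
$T=P$.
\end{proof}

Let $D\in\mathbb N$, and let $\Omega$ be the set of column vectors in
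$\mathbb C^D$ all of whose coordinates are $q$th roots of unity. For
$\alpha,\beta\in\Omega$, write $\alpha\sim\beta$ if there is $s\in\{-1,1\}^D$
with $\beta_j=\zeta^{s_j}\alpha_j$ for every $j$. Since $\zeta\ne\zeta^{-1}$,
the vector $s$ is unique, and each element of $\Omega$ has exactly $2^D$
neighbours. For $\alpha\sim\beta$, let
$$v_{\alpha,\beta}=\frac{\beta-\cos\theta\,\alpha}{\sin\theta},\qquad
F_{\alpha,\beta}=(2q)^{-D}v_{\alpha,\beta}v_{\alpha,\beta}^*\in M_D .$$
The coordinates of $v_{\alpha,\beta}$ have modulus one, and are given by
\begin{equation}\label{coordinates}
(v_{\alpha,\beta})_j=is_j\alpha_j=(\sin\theta+is_j\cos\theta)\beta_j .
\end{equation}

\begin{lemma}\label{l_marginals}
For fixed $\alpha\in\Omega$, respectively fixed $\beta\in\Omega$, we have
$$\sum_{\beta:\,\alpha\sim\beta}F_{\alpha,\beta}=q^{-D}1,\qquad
\sum_{\alpha:\,\alpha\sim\beta}F_{\alpha,\beta}
=q^{-D}\big((1-\eps)1+\eps\beta\beta^*\big).$$
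\end{lemma}

\begin{proof}
Each sum is $q^{-D}$ times the average of $v_{\alpha,\beta}v_{\alpha,\beta}^*$
over $s\in\{-1,1\}^D$. When $\alpha$ is fixed, the first expression in
(\ref{coordinates}) shows that the $(j,l)$ entry of this average is
$\delta_{j,l}$. When $\beta$ is fixed, the second shows that it is
$(\sin^2\theta+\delta_{j,l}\cos^2\theta)\beta_j\overline{\beta_l}$.
\end{proof}

Let $\A_1=\A_2=\ell^\infty(\Omega)$ and let $\kappa:M_D\to\B$ be a unital
*-homomorphism; note that $\kappa$ preserves the normalised trace. By Lemma
\ref{l_marginals},
\begin{equation}\label{example}
\varphi(f)=\sum_{\alpha\sim\beta}f(\alpha,\beta)\kappa(F_{\alpha,\beta}),\qquad
f\in\ell^\infty(\Omega\times\Omega),
\end{equation}
defines a correlation, whose marginals are
\begin{equation}\label{marginals}
\varphi_1=\mu,\qquad\varphi_2=(1-\eps)\mu+\eps\nu,
\end{equation}
where
$$\mu(g)=q^{-D}\sum_{\beta\in\Omega}g(\beta)1,\qquad
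\nu(g)=q^{-D}\sum_{\beta\in\Omega}g(\beta)\kappa(\beta\beta^*).$$
Both $\mu$ and $\nu$ are u.c.p., and $\mu$ is local for either party. Thus the
first output is independent of the inputs, the second is so except with
probability $\eps$, and $\sig(\varphi)\le2\eps$.

\begin{theorem}\label{th_main}
In each of the following two cases, $\kappa$ can be chosen so that the
correlation (\ref{example}) satisfies the stated inequality for every
correlation $\psi$.

(i) If $\B_1=M_D$ and $\B_2=\ell^\infty(\mathbb Z_D)$, then
$$\|\varphi-\psi\|_{\cb}\ge2-\frac{8D^{-1}+4\sig(\psi)}{\eps}.$$

(ii) If $\B_1=\B_2=M_k$ and $D=k^2$, then
$$\|\varphi-\psi\|_{\cb}\ge2-\frac{801k^{-2}+4\sig(\psi)}{\eps}.$$
\end{theorem}

\begin{proof}
Let $G\subseteq\Omega$ and $p=1-|G|/|\Omega|$. We view $\A\otimes\B$ as the
algebra of $\B$-valued functions on $\Omega\times\Omega$, and set
$$P(\alpha,\beta)=D^{-1}\kappa(v_{\alpha,\beta}v_{\alpha,\beta}^*)
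\quad\text{if }\alpha,\beta\in G\text{ and }\alpha\sim\beta,$$
$$Q_1(\alpha,\beta)=D^{-1}\kappa(\alpha\alpha^*)\quad\text{if }\alpha\in G,
\qquad
Q_2(\alpha,\beta)=D^{-1}\kappa(\beta\beta^*)\quad\text{if }\beta\in G,$$
all other values being zero. These are projections and $Q_i\in\A_i\otimes\B$.
Inequality (\ref{angle}), applied to the rows $\alpha^*$ and $\beta^*$, gives
$P\le\frac2\eps(Q_1+Q_2)$. For $v=v_{\alpha,\beta}$ we have $(vv^*)^2=Dvv^*$ and
$\tr(vv^*)=1$. Since all vectors in $\Omega$ have the same number of neighbours,
\begin{equation}\label{value}
\omega_\varphi(P)
=(2q)^{-D}\,|\{(\alpha,\beta)\in G\times G:\alpha\sim\beta\}|\ge1-2p .
\end{equation}

(i) Let $z=\diag(e^{2\pi ij/D})_{j=1}^D$,
$\kappa(x)=(z^rxz^{-r})_{r\in\mathbb Z_D}$ and $G=\Omega$. Then $E_1(\kappa(x))$
is the diagonal part of $x$, and $E_2(\kappa(x))=\tr(x)1$. Hence
$E_i(\kappa(\alpha\alpha^*))=1$ for all $\alpha\in\Omega$ and $i=1,2$. Lemma
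\ref{l_test} applies with $c=1/D$ and $\omega_\varphi(P)=1$.

(ii) Let $\kappa$ be the identification of $M_{k^2}$ with $M_k\otimes M_k$, and
denote by $[\alpha]$ the $k\times k$ matrix formed by the coordinates of
$\alpha$. Then $\|E_i(\alpha\alpha^*)\|=\|[\alpha]\|^2/k$ for $i=1,2$. If
$G=\{\alpha:\|[\alpha]\|\le10\sqrt k\}$, we may thus take $c=100/k^2$.

To estimate $p$, we use the standard net argument. The unit sphere of
$\mathbb C^k$ has a $\frac14$-net $\mathcal N$ with at most $9^{2k}$ elements,
and
$\|[\alpha]\|\le2\max_{x,y\in\mathcal N}\re\langle[\alpha]x,y\rangle$.
Let $\alpha$ be uniformly distributed in $\Omega$. For fixed $x$ and $y$, the
variable $\re\langle[\alpha]x,y\rangle$ is a sum of independent centred
variables bounded by the numbers $|x_l||y_j|$, whose squares sum to one. By
Hoeffding's inequality, it exceeds $5\sqrt k$ with probability at most
$e^{-25k/2}$. Therefore
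$$p\le9^{4k}e^{-25k/2}\le e^{-3k}.$$
As $4e^{-3k}\le k^{-2}\le k^{-2}/\eps$, the claim follows from Lemma
\ref{l_test} and (\ref{value}).
\end{proof}

\begin{corollary}\label{c_types}
Consider the class of all correlations for which certain prescribed algebras
among $\A_1,\A_2,\B_1,\B_2$ are commutative. An estimate of the form
(\ref{problem}) holds on this class if and only if both $\B_1$ and $\B_2$ are
prescribed. Otherwise, for every $\eta>0$, the class contains a correlation
$\varphi$ with one local marginal, $\sig(\varphi)\le\eta$ and
$\dist(\varphi)\ge2-\eta$.
\end{corollary}

\begin{proof}
Sufficiency is Proposition \ref{p_classical}. In Theorem \ref{th_main} (i), only
$\B_1$ is non-commutative. Choose $q$ with $2\eps\le\eta$, and then
$D\ge8/(\eps\eta)$. If it is $\B_2$ that is not prescribed, interchange the two
parties.
\end{proof}

\begin{remark}
The dependence on $\sig(\psi)$ in Theorem \ref{th_main} is optimal up to a
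constant. Indeed, if $0\le t\le1$ and
$\psi=t\varphi+(1-t)\tau_{\A}(\cdot)1$, then $\sig(\psi)\le2t\eps$ and
$\|\varphi-\psi\|_{\cb}\le2-2t$.
\end{remark}

\begin{remark}
In case (i), $\omega_\psi(P)$ is the probability that the strategy $\psi$ wins
the following game. The referee sends one half of a maximally entangled state to
the first player and a uniformly random $r\in\mathbb Z_D$ to the second. On
receiving answers $\alpha$ and $\beta$, the referee checks that
$\alpha\sim\beta$, and tests the remaining half against the complex conjugate of
$D^{-1/2}z^rv_{\alpha,\beta}$. No-signalling strategies win with probability at
most $4/(\eps D)$, whereas $\varphi$ wins with certainty.
\end{remark}

\section{Dependence on the dimensions}\label{s_sharp}

The purpose of this section is to compare the examples with the estimates of
Section \ref{s_upper}. For $k\ge2$ and $0<\eta\le1$, let $\delta_k(\eta)$ be the
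supremum of $\dist(\varphi)$ over all correlations $\varphi$ with values in
$M_k\otimes M_k$ and $\sig(\varphi)\le\eta$, the output algebras being
arbitrary. We have not tried to optimise the constants below.

\begin{theorem}\label{th_sharp}
For all $k\ge2$ and $0<\eta\le1$,
$$4\cdot10^{-5}\,\eta k^2\le\frac{\delta_k(\eta)}{2-\delta_k(\eta)}
\le2\eta k^2 .$$
The same holds if only commutative output algebras are allowed.
\end{theorem}

\begin{proof}
Write $\delta=\delta_k(\eta)$. The upper bound, and with it the inequality
$\delta<2$, follows from Theorem \ref{th_upper}, as $N_1,N_2\le k^2$.

For the lower bound, suppose that $0<\eta_0\le1$ and
$q=\lceil9/\sqrt{\eta_0}\rceil$. Then $9\le q\le10/\sqrt{\eta_0}$ and
$4/q\le\sin\theta\le2\pi/q$, so the number $\eps$ in (\ref{parameters})
satisfies
\begin{equation}\label{choice}
4\eta_0/25\le\eps\le\eta_0/2 .
\end{equation}
We distinguish three cases.

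Assume first that $\eta k^2\ge10^4$, and take $\eta_0=\eta$. By Theorem
\ref{th_main} (ii) and (\ref{choice}), $2-\delta\le5007/(\eta k^2)\le1$. Thus
$\delta/(2-\delta)\ge\eta k^2/5007$.

Assume next that $\eta k^2<10^4\le k^2$. Take $\eta_0=10^4/k^2$ and
$t=\eta/\eta_0<1$, and let $\varphi$, $P$, $Q_1$, $Q_2$ and $c=100/k^2$ be as in
the proof of Theorem \ref{th_main} (ii). Add a point $*$ to $\Omega$, extend $P$
and the functions $Q_i\in\A_i\otimes\B$ by zero, and define a correlation with
output algebras $\ell^\infty(\Omega\cup\{*\})$ by
$$\tilde\varphi(f)=t\varphi(f|_{\Omega\times\Omega})+(1-t)f(*,*)1 .$$
By (\ref{marginals}) and (\ref{choice}), $\sig(\tilde\varphi)\le2t\eps\le\eta$.
Let $\psi$ be no-signalling, $2r=\|\tilde\varphi-\psi\|_{\cb}$, and let $g_i$ be
the indicator function of $\Omega$ in the $i$th output algebra. As
$(\id\otimes E_i)(Q_i)\le c\,g_i\otimes1$, relations (\ref{local}) and
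(\ref{choi}) yield
$$\omega_\psi(Q_i)\le c\,\omega_\psi(g_i\otimes1)\le c(t+r).$$
By (\ref{choice}), $4c/\eps\le1/4$, and so $\omega_\psi(P)\le(t+r)/4$. On the
other hand, (\ref{value}) and (\ref{choi}) give
$\omega_\psi(P)\ge t(1-2e^{-3k})-r\ge3t/4-r$. Hence $r\ge2t/5$, and
$$\delta/(2-\delta)\ge\delta/2\ge2t/5=4\cdot10^{-5}\,\eta k^2 .$$

Assume finally that $k<100$. Let $h=\diag(1,-1,0,\dots,0)\in M_k$,
$\A_1=\mathbb C$, $\A_2=\ell^\infty(\{1,2\})$ and
$$\varphi(f)=\tfrac12(f(1)+f(2))1+\tfrac\eta2(f(1)-f(2))\,h\otimes1 .$$
Then $\sig(\varphi)\le\eta$. A no-signalling correlation maps $f=(1,-1)$ to an
element of the form $1\otimes b$, and
$$\|\eta h\otimes1-1\otimes b\|\ge\max\{\|\eta1-b\|,\|\eta1+b\|\}\ge\eta .$$
Thus $\delta\ge\eta$, and
$\delta/(2-\delta)\ge\eta/2\ge5\cdot10^{-5}\,\eta k^2$.
\end{proof}

The output sets in Section \ref{s_main} are exponentially large, which might
suggest an estimate that is logarithmic in the output dimension. The next
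proposition rules this out. The two nearby vectors are replaced by the two
products of almost commuting unitaries, of the type considered by Voiculescu
\cite{voiculescu}.

\begin{proposition}\label{p_outputs}
Let $\eps$ be as in (\ref{parameters}), $m\ge1$ and $d=4^m$. There exists a
correlation $\varphi$ with $\A_1=\A_2=M_d$ such that $\varphi_1$ is local,
$\sig(\varphi)\le2\eps$ and $\dist(\varphi)\ge2-8/(\eps d)$.
\end{proposition}

\begin{proof}
Let $J$ be the $4\times4$ matrix of ones and
$(h_{j,l})=(J-2I)^{\otimes m}$. This matrix has entries $\pm1$, orthogonal rows,
orthogonal columns and constant column sums. Let
$\B_1=B(\ell^2(\mathbb Z_q^d))$ and $\B_2=\ell^\infty(\mathbb Z_d)$. For
$1\le j,l\le d$, define unitaries $x_j,y_l\in\B$ by
$$x_j(e_n\otimes e_r)=\zeta^{n_j}e^{2\pi ijr/d}\,e_n\otimes e_r,\qquad
y_l(e_n\otimes e_r)=e_{n+h_l}\otimes e_r,$$
where $h_l$ is the $l$th column of $(h_{j,l})$. These columns are distinct
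modulo $q$, and so
\begin{equation}\label{orthogonal}
E_1(x_j^*x_{j'})=\delta_{j,j'}1,\qquad E_2(y_l^*y_{l'})=\delta_{l,l'}1 .
\end{equation}
Moreover, $x_jy_l=\zeta^{h_{j,l}}y_lx_j$. Setting $V_{j,l}=d^{-1}h_{j,l}y_lx_j$,
we thus have
\begin{equation}\label{commutator}
V_{j,l}=\frac{h_{j,l}\cos\theta-i\sin\theta}{d}\,x_jy_l
=\frac{x_jy_l-\cos\theta\,y_lx_j}{id\sin\theta}.
\end{equation}

Define a correlation on matrix units by
$\varphi(e_{j,j'}\otimes e_{l,l'})=V_{j,l}^*V_{j',l'}$. By the orthogonality of
the rows, $\varphi_1=\tr(\cdot)1$. The first expression in (\ref{commutator})
and the properties of the columns give
$$\varphi_2(e_{l,l'})=d^{-1}\big((1-\eps)\delta_{l,l'}1+\eps y_l^*y_{l'}\big).$$
Hence $\varphi_2=(1-\eps)\tr(\cdot)1+\eps\nu$ for a u.c.p.\ map $\nu$, and
$\sig(\varphi)\le2\eps$.

Let $R$, $R_1$ and $R_2$ be the rows, indexed by the pairs $(j,l)$, with entries
$V_{j,l}$, $y_lx_j/d$ and $x_jy_l/d$, respectively. Then $P=R^*R$ is a
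projection in $\A\otimes\B$ and
$$\omega_\varphi(P)
=\sum_{j,l,j',l'}\tr(V_{j',l'}^*V_{j,l}V_{j,l}^*V_{j',l'})=1 .$$
The rows $X=d^{-1/2}(x_j)_j$ and $Y=d^{-1/2}(y_l)_l$ are coisometries, so
$Q_1=X^*X\in\A_1\otimes\B$ and $Q_2=Y^*Y\in\A_2\otimes\B$ are projections. Since
$R_1=Y\diag(X,\dots,X)$, we have $R_1^*R_1\le Q_1$; similarly,
$R_2^*R_2\le Q_2$. By (\ref{commutator}) and (\ref{angle}), applied to $iR$, we
obtain $P\le\frac2\eps(Q_1+Q_2)$. Finally, (\ref{orthogonal}) shows that
$(\id\otimes E_i)(Q_i)=d^{-1}1$, and Lemma \ref{l_test} completes the proof.
\end{proof}

For output algebras $M_d$ and arbitrary inputs, the size of signalling at which
stability breaks down therefore lies between constant multiples of $d^{-2}$ and
$d^{-1}$. We leave the correct exponent as a question.

\section{Tensor powers}\label{s_powers}

In asymptotic problems one works with many copies of a channel, and is usually
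satisfied with domination by a slowly growing multiple of a no-signalling
correlation. By Lemma \ref{l_complete}, exact domination of a correlation
follows from exact domination of its two marginals. We show that this fails for
approximate domination, even on the exponential scale. The $n$th tensor power of
a correlation is regarded as a correlation with algebras $\A_i^{\otimes n}$ and
$\B_i^{\otimes n}$.

\begin{theorem}\label{th_powers}
Let $\varphi$ be the correlation from Theorem \ref{th_main} (i) and
$n\in\mathbb N$.

(i) The first marginal of $\varphi^{\otimes n}$ is local. The second is within
$2/(\eps n)$ of a u.c.p.\ map dominated by $D^{2\eps n}$ times a local map.

(ii) If $\psi$ is a correlation and $\psi\le\lambda\psi_0$ for some
no-signalling correlation $\psi_0$, then
$$\|\varphi^{\otimes n}-\psi\|_{\cb}
\ge2-2\lambda\Big(\frac{4}{\eps\sqrt D}\Big)^n .$$
\end{theorem}

\begin{proof}
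(i) By (\ref{marginals}), the first marginal is $\mu^{\otimes n}$ and the second
is
$$\sum_{S\subseteq\{1,\dots,n\}}\eps^{|S|}(1-\eps)^{n-|S|}\nu_S,$$
where $\nu_S$ is the tensor product with factors $\nu$ on $S$ and $\mu$
elsewhere. Since $\beta\beta^*\le D1$, we have $\nu\le D\mu$ and hence
$\nu_S\le D^{|S|}\mu^{\otimes n}$. Replace $\nu_S$ by $\mu^{\otimes n}$ whenever
$|S|>2\eps n$. The resulting u.c.p.\ map is dominated by
$D^{2\eps n}\mu^{\otimes n}$. By Chebyshev's inequality, the replaced terms have
total weight at most $1/(\eps n)$.

(ii) Let $P$, $Q_1$ and $Q_2$ be as in the proof of Theorem \ref{th_main} (i).
Then
$$P^{\otimes n}\le(2/\eps)^n\sum_{S\subseteq\{1,\dots,n\}}Q_S,$$
where $Q_S$ has factors $Q_1$ on $S$ and $Q_2$ elsewhere. If $|S|\ge n/2$,
replace each factor $Q_2$ by $1$. This gives a larger projection, which belongs
to $\A_1^{\otimes n}\otimes\B^{\otimes n}$ and whose image under
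$\id\otimes E_1^{\otimes n}$ is $D^{-|S|}1$. By (\ref{local}),
$\omega_{\psi_0}(Q_S)\le D^{-n/2}$. If $|S|<n/2$, the same bound follows by
replacing each factor $Q_1$ by $1$. Thus
$$\omega_\psi(P^{\otimes n})\le\lambda\,\omega_{\psi_0}(P^{\otimes n})
\le\lambda(4/\eps)^nD^{-n/2}.$$
As $\omega_{\varphi^{\otimes n}}(P^{\otimes n})=\omega_\varphi(P)^n=1$, the
statement follows from (\ref{choi}).
\end{proof}

If $D=q^8$ and $q\to\infty$, then the rate $2\eps\log D$ in (i) tends to zero,
while the rate $\log(\eps\sqrt D/4)$ in (ii) tends to infinity.

\begin{remark}
Suppose that $\psi$ is obtained from one use of an arbitrary no-signalling
correlation, local operations and an exchange of $m$ classical bits. If the
incoming messages are replaced by a shared random guess of the transcript, one
obtains a no-signalling correlation $\psi_0$ with $\psi\le2^m\psi_0$. By Theorem
\ref{th_powers} (ii), simulating $\varphi^{\otimes n}$ in this way, with any
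fixed error smaller than $2$, requires at least
$n\log_2(\eps\sqrt D/4)-O(1)$ bits.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bgnp} D. Beckman, D. Gottesman, M. A. Nielsen and J. Preskill,
\emph{Causal and localizable quantum operations}, Phys. Rev. A 64 (2001),
052309.

\bibitem{christensen} E. Christensen, \emph{Near inclusions of C*-algebras},
Acta Math. 144 (1980), 249--265.

\bibitem{dr} N. Datta and R. Renner, \emph{Smooth entropies and the quantum
information spectrum}, IEEE Trans. Inform. Theory 55 (2009), 2807--2815.

\bibitem{df} L. Drescher and O. Fawzi, \emph{On simultaneous min-entropy
smoothing}, Proc. IEEE International Symposium on Information Theory, 2013.

\bibitem{dw} R. Duan and A. Winter, \emph{No-signalling-assisted zero-error
capacity of quantum channels and an information theoretic interpretation of the
Lov\'asz number}, IEEE Trans. Inform. Theory 62 (2016), 891--914.

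\bibitem{dutil} N. Dutil, \emph{Multiparty quantum protocols for assisted
entanglement distillation}, PhD thesis, McGill University, 2011.

\bibitem{esw} T. Eggeling, D. Schlingemann and R. F. Werner, \emph{Semicausal
operations are semilocalizable}, Europhys. Lett. 57 (2002), 782--788.

\bibitem{holenstein} T. Holenstein, \emph{Parallel repetition: simplification
and the no-signaling case}, Theory Comput. 5 (2009), 141--172.

\bibitem{ito} T. Ito, \emph{Polynomial-space approximation of no-signaling
provers}, Proc. ICALP 2010, Lecture Notes in Comput. Sci. 6198, 140--151.

\bibitem{krr} Y. T. Kalai, R. Raz and R. D. Rothblum, \emph{How to delegate
computations: the power of no-signaling proofs}, Proc. STOC 2014, 485--494.

\bibitem{ksw} D. Kretschmann, D. Schlingemann and R. F. Werner, \emph{A
continuity theorem for Stinespring's dilation}, J. Funct. Anal. 255 (2008),
1889--1904.

\bibitem{lw} C. Lancien and A. Winter, \emph{Parallel repetition and
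concentration for (sub-)no-signalling games via a flexible constrained de
Finetti reduction}, Chicago J. Theoret. Comput. Sci. (2016), Article 11.

\bibitem{lm} D. Leung and W. Matthews, \emph{On the power of PPT-preserving and
non-signalling codes}, IEEE Trans. Inform. Theory 61 (2015), 4486--4499.

\bibitem{paulsen} V. I. Paulsen, \emph{Completely bounded maps and operator
algebras}, Cambridge University Press, 2002.

\bibitem{phhh} M. Piani, M. Horodecki, P. Horodecki and R. Horodecki,
\emph{Properties of quantum nonsignaling boxes}, Phys. Rev. A 74 (2006), 012305.

\bibitem{pr} S. Popescu and D. Rohrlich, \emph{Quantum nonlocality as an axiom},
Found. Phys. 24 (1994), 379--385.

\bibitem{rww} D. Ranard, M. Walter and F. Witteveen, \emph{A converse to
Lieb--Robinson bounds in one dimension using index theory}, Ann. Henri
Poincar\'e 23 (2022), 3905--3979.

\bibitem{tt} I. G. Todorov and L. Turowska, \emph{Quantum no-signalling
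correlations and non-local games}, Comm. Math. Phys. 405 (2024), Article 141.

\bibitem{voiculescu} D. Voiculescu, \emph{Asymptotically commuting finite rank
unitary operators without commuting approximants}, Acta Sci. Math. (Szeged) 45
(1983), 429--431.

\bibitem{wittstock} G. Wittstock, \emph{Ein operatorwertiger Hahn--Banach Satz},
J. Funct. Anal. 40 (1981), 127--150.

\end{thebibliography}

\end{document}
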